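\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp towers for color-avoiding Ramsey numbers\\ of monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_k(n;q,p)$ be the least $N$ such that every $q$-coloring of the $k$-subsets of $\{1,\dots,N\}$ has a monotone path of length $n$ with at most $p$ colors. Choi, Lee, and Tran showed that this number is a tower of height $h=\lceil (k-1)/p\rceil$ when $q$ is large in terms of $p$, and conjectured that the same holds for all $q>p$. We prove their conjecture.

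We also determine the top of the tower up to a constant factor. Write $k-1=(h-1)p+r$, and let $T_h$ be the tower function of height $h$. For all $q>p$ and $k\ge p^2-p+3$, we show that
\[
A_k(n;q,p)=T_h\Bigl(\Theta\bigl(n^{\binom{q-p+r}{r}-1}\bigr)\Bigr).
\]
In general the threshold for $k$ must be quadratic in $p$, but for $q=p+1$ the formula holds as soon as $k\ge 5p$.
\end{abstract}

\section{Introduction}

The monotone subsequence theorem and the cup--cap theorem of Erd\H{o}s and Szekeres~\cite{ES} are the first two cases of a Ramsey problem for ordered hypergraphs, formulated by Fox, Pach, Sudakov, and Suk~\cite{FPSS}. Write $[N]^{(k)}$ for the family of $k$-subsets of $[N]=\{1,\dots,N\}$. A \emph{monotone path of length $n$} consists of the $n$ edges $\{v_i,\dots,v_{i+k-1}\}$ determined by vertices $v_1<\dots<v_{n+k-1}$. Let $MS_k(n;q)$ be the smallest $N$ for which every $q$-coloring of $[N]^{(k)}$ has a monochromatic monotone path of length $n$. Moshkovitz and Shapira found its order of growth in terms of the tower functions $T_1(x)=x$, $T_{i+1}(x)=2^{T_i(x)}$.

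\begin{theorem}[Moshkovitz--Shapira~\cite{MS}]\label{thm:MS}
For $k\ge3$, $q\ge2$ and large $n$,
\[
T_{k-1}\bigl(n^{q-1}/(2\sqrt q)\bigr)\le MS_k(n;q)\le T_{k-1}\bigl(2n^{q-1}\bigr).
\]
\end{theorem}

In the color-avoiding version of the problem, the path may use up to $p$ of the $q$ colors, and the corresponding Ramsey number is denoted by $A_k(n;q,p)$. The graph case was studied by Loh~\cite{Loh} and by Gowers and Long~\cite{GL}; see also~\cite{FSW}. Mulrenin, Pohoata, and Zakharov~\cite{MPZ} turned to hypergraphs. They showed that the tower height is at most $k-2$ when $p>q/2$, and asked for lower bounds. The best previous result is the following.

\begin{theorem}[Choi--Lee--Tran~\cite{CLT}]\label{thm:CLT}
Let $k,p\ge2$ and $h=\lceil (k-1)/p\rceil$, and let $n$ be large. Then $A_k(n;q,p)\le T_h(n^{q^p})$ for all $q>p$. If $q$ is sufficiently large in terms of $p$, then $A_k(n;q,p)\ge T_h(n^{\gamma_p(q)})$, where $\gamma_p(q)\to\infty$ as $q\to\infty$.
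\end{theorem}

Choi, Lee, and Tran~\cite[Conjecture 7.1]{CLT} conjectured that no assumption on $q$ is needed, that is, $A_k(n;p+1,p)\ge T_h(n^{c_p})$ for some $c_p>0$. Even for large $q$, their bounds leave the exponent at the top of the tower between a small power of $q$ and $q^p$.

We prove the conjecture, and for each $p$ we find the exact exponent for all $q$ and all but finitely many $k$. Throughout the paper, $h$, $r$, $\gamma$ and $\gamma_0$ are defined by
\begin{equation}\label{eq:par}
k-1=(h-1)p+r,\quad 1\le r\le p,\qquad
\gamma=\binom{q-p+r}{r}-1,\qquad
\gamma_0=\max\Bigl\{1,\frac{q-p}{2p}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $q>p\ge1$ and $k\ge p+2$. There are constants $c,C>0$, depending only on $k,q,p$, such that the following hold for all large $n$.
\begin{enumerate}[\rm(i)]
\item We have $T_h(cn^{\gamma_0})\le A_k(n;q,p)\le T_h(Cn^{\gamma})$.
\item If $h+r\ge p+2$, and in particular if $k\ge p^2-p+3$, then $A_k(n;q,p)\ge T_h(cn^{\gamma})$.
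\item If $q=p+1$ and $k\ge 5p$, then $A_k(n;q,p)\ge T_h(cn^{\gamma})=T_h(cn^{r})$.
\end{enumerate}
\end{theorem}

For $k\le p+1$ we have $h=1$, and the conjecture is trivial because $A_k(n;q,p)\ge n$. So part~(i) proves it in full, with any $c_p<1$. Parts (ii) and (iii) match the upper bound and extend Theorem~\ref{thm:MS}, which is the case $p=1$. Part (i) is itself tight when $q=p+1$ and $r=1$. For instance,
\[
A_4(n;3,2)=2^{\Theta(n)},\qquad A_5(n;3,2)=2^{\Theta(n^2)},\qquad A_6(n;3,2)=2^{2^{\Theta(n)}},\qquad\dots
\]

The hypothesis in (ii) cannot be dropped. The next result shows that it cannot be weakened to $h+r\ge p$, and that the threshold for $k$ has to be quadratic in $p$.

\begin{proposition}\label{prop:fail}
Let $q=p+2$ and $k=h(p-1)+1$, where $2\le h\le p/4$. Then $r=p-h$, and for large $n$ we have $A_k(n;q,p)\le T_h(Cn^{\gamma'})$, where $\gamma'=\lfloor (p+1)^2/4\rfloor-1<\gamma$.
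\end{proposition}

\subsection{High-level overview}

The upper bound starts from the block compression of~\cite{CLT}. With blocks of size $p$, only $r$ of the $p$ edges starting in a given block reach an $(h+1)$-st block. The other $p-r$ colors are known one block earlier, and they cost only a constant factor in the down-set argument of~\cite{MS}. This leaves $\binom{q-p+r}{r}$ relevant sets of colors.

For the lower bounds, we use the Erd\H{o}s--Hajnal stepping-up construction~\cite{EHR} just once, to pass from paths to sequences. We then work with sequences in which any $p+1$ consecutive terms have a unique maximum. Our main tool is a local map that preserves this property and shrinks the alphabet from $M$ to $O(\log M)$ letters, while looking only $p$ terms ahead. It is a variant of the deterministic coin tossing of Cole and Vishkin~\cite{CV}, and it needs no extra colors. After iterating it, we color each window by the position of its maximum, an idea that appears in~\cite[Theorem 5.1]{CLT}. This proves the conjecture.

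For the sharp exponent, we mark certain local configurations, called peaks and valleys. Where the marks repeat with period $p$, we use a coloring that mirrors the upper bound. Where the period is broken, we display $p+1$ different colors. Where there are no marks, the alphabet can be shrunk by looking only $p-1$ terms ahead, and we apply induction. Forcing periodicity is also the strategy of~\cite{CLT}, where local patterns are recorded in the colors and a finite Morse--Hedlund theorem is applied. That requires a large palette, whereas breaking points can be punished with the colors $1,\dots,p+1$ alone. For part (iii), we handle the periods between $p/2$ and $p$ with Gale's lemma.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} translates the problem into one about sequences. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:compress} introduces the compression map, and Section~\ref{sec:step} contains three stepping-up lemmas. The lower bounds are deduced in Section~\ref{sec:lower}.

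\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $q>p$. Logarithms are to base $2$, and $\log^{(i)}$ is the $i$-fold logarithm, with $\log^{(0)}M=M$. In $O(\cdot)$ notation, $M$ tends to infinity and all other parameters are fixed. Intervals consist of integers. A \emph{segment} of a sequence is a contiguous subsequence.

\begin{definition}
A finite sequence $x=(x_i)$ of integers is \emph{$\ell$-separated} if, whenever $x_i=x_j$ and $0<j-i\le\ell$, there is $t$ with $i<t<j$ and $x_t>x_i$. Equivalently, every segment with at most $\ell+1$ terms has a unique maximum.
\end{definition}

Thus a sequence is $1$-separated if adjacent terms differ.

\begin{definition}
A \emph{$w$-rule} on $[M]$ is a map $[M]^w\to[q]$. It colors the \emph{windows} $W_s=(x_s,\dots,x_{s+w-1})$ of a sequence $x$ over $[M]$. The sequence is \emph{poor} if its windows receive at most $p$ colors in total. Let $L_w(M)$ be the minimum, over all $w$-rules on $[M]$, of the supremum of the lengths of poor $p$-separated sequences. A rule attaining the minimum is \emph{optimal}.
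\end{definition}

Rules need only be specified on $p$-separated windows. Segments of poor sequences are poor. Since a rule may ignore its last entry,
\begin{equation}\label{eq:mono}
L_{w+1}(M)\le L_w(M)+1.
\end{equation}

\subsection{From sequences to hypergraphs}

For distinct integers $a,b\ge0$, let $\delta(a,b)$ be the most significant position in which their binary expansions differ, the units digit being position $1$. The next fact is standard.

\begin{lemma}\label{lem:delta}
If $(a_i)$ is a strictly monotone sequence of nonnegative integers, then $(\delta(a_i,a_{i+1}))_i$ is $\ell$-separated for every $\ell$.
\end{lemma}

\begin{proof}
Along a stretch where all values of $\delta$ are at most $d$, the digits above position $d$ are constant. The digit in position $d$ is therefore monotone, and it changes at most once.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\beta>0$ and $h\ge2$. If $L_{k-1}(M)=O\bigl((\log^{(h-2)}M)^{1/\beta}\bigr)$, then $A_k(n;q,p)\ge T_h(cn^\beta)$ for some $c>0$ and all large $n$.
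\end{lemma}

\begin{proof}
Put $M=\lceil T_{h-1}(cn^\beta)\rceil$. If $c$ is small and $n$ is large, then $L_{k-1}(M)<n$. Take an optimal $(k-1)$-rule $\rho$ on $[M]$. On the vertex set $\{0,\dots,2^M-1\}$, color the edge $v_1<\dots<v_k$ by $\rho(\delta(v_1,v_2),\dots,\delta(v_{k-1},v_k))$. By Lemma~\ref{lem:delta}, a monotone path of length $n$ with at most $p$ colors would give a poor $p$-separated sequence of length $n+k-2\ge n$. Hence $A_k(n;q,p)>2^M$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(i)]
Consider a $q$-coloring of $[N]^{(k)}$ in which every monotone path of length $n$ has more than $p$ colors. Take $K=\lfloor N/p\rfloor$ consecutive blocks of $p$ vertices each. Given an increasing tuple of block indices, list the vertices of these blocks in order, and let $e_t$ be the edge formed by $k$ consecutive vertices of the list starting at the $t$-th. It ends at position $t+(h-1)p+r$.

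For $I\in[K]^{(h)}$, the edges $e_1,\dots,e_{p-r}$ exist. Choose a $(p-r)$-set $F(I)\subseteq[q]$ containing their colors. For $J\in[K]^{(h+1)}$, the edges $e_1,\dots,e_p$ exist. Let $\chi(J)$ be the set of their colors. For a $p$-set $S\subseteq[q]$, let $\lambda_S(I)\ge0$ be the greatest length of a monotone path in $[K]^{(h+1)}$ whose last $h$ vertices form $I$ and whose edges $J$ all satisfy $\chi(J)\subseteq S$. Such a path of length $m$ expands to a monotone path of length $pm$ in $[N]^{(k)}$ with colors in $S$. So $\lambda_S(I)<n$.

Exactly $\gamma+1$ of the sets $S$ contain $F(I)$. We may therefore regard
\[
\Lambda(I)=\bigl(F(I),\,(\lambda_S(I))_{S\supseteq F(I)}\bigr)
\]
as an element of the poset $P$ formed by $\binom q{p-r}$ mutually incomparable copies of the grid $\{0,\dots,n-1\}^{\gamma+1}$, one for each value of $F$.

Let $J=(i_0,\dots,i_h)$, $I=(i_0,\dots,i_{h-1})$ and $I'=(i_1,\dots,i_h)$. We claim that
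\begin{equation}\label{eq:notle}
\Lambda(I')\not\le\Lambda(I).
\end{equation}
This is clear if $F(I)\ne F(I')$. Otherwise, note that $F(I)\cup\chi(J)$ has at most $p$ elements, so it lies in a $p$-set $S$. Appending the edge $J$ to a path shows that $\lambda_S(I')>\lambda_S(I)$, which proves \eqref{eq:notle}.

Call a coloring of $[K]^{(s)}$ \emph{proper} if $(i_1,\dots,i_s)$ and $(i_2,\dots,i_{s+1})$ get different colors whenever $i_1<\dots<i_{s+1}$. Color $U\in[K]^{(h-1)}$ by the down-set of $P$ generated by the elements $\Lambda(\{i\}\cup U)$ with $i<\min U$. By \eqref{eq:notle}, $\Lambda(i_1,\dots,i_h)$ belongs to the color of $(i_2,\dots,i_h)$ but not to that of $(i_1,\dots,i_{h-1})$. So this coloring is proper. The poset $P$ is a union of $\binom q{p-r}n^{\gamma-1}$ copies of the $n\times n$ grid, each of which has $\binom{2n}n\le4^n$ down-sets. Hence we have used at most $2^{C'n^\gamma}$ colors, where $C'=2\binom q{p-r}$.

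We finish with the usual argument for shift graphs (compare~\cite{Linial,MS}). For $s\ge2$, a proper $m$-coloring of $[K]^{(s)}$ gives a proper $2^m$-coloring of $[K]^{(s-1)}$: assign to $U$ the set of colors of the tuples $\{i\}\cup U$ with $i<\min U$. After $h-2$ such steps we have a proper coloring of $[K]^{(1)}$, which is injective. Thus $K\le T_h(C'n^\gamma)$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Now use blocks of size $p-1$. As $k-1=h(p-1)$, any $h+1$ blocks contain the edges $e_1,\dots,e_{p-1}$, and these miss at least three of the $p+2$ colors. Split the palette into two parts as equally as possible. Two of the missing colors lie in the same part, and we color the $(h+1)$-tuple of blocks by such a pair. There are $\lfloor(p+1)^2/4\rfloor=\gamma'+1$ possible pairs. A monochromatic monotone path of blocks expands to a monotone path that misses two colors. Therefore
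\[
A_k(n;p+2,p)\le(p-1)\,MS_{h+1}(n;\gamma'+1),
\]
and Theorem~\ref{thm:MS} applies. Finally, $r=p-h\ge3p/4$ gives $\gamma+1=\binom{r+2}2>(p+1)^2/4$.
\end{proof}

\section{Compressing separated sequences}\label{sec:compress}

Let $1\le\ell\le p$, and let $x=(x_1,\dots,x_N)$ be an $\ell$-separated sequence over $[M]$. For $i\le N-\ell$, the maximum of $x_i,\dots,x_{i+\ell}$ is attained at a unique index $i+t$. We call $t$ the \emph{offset} of $i$. The index $i$ is a \emph{fall} if $t=0$, a \emph{rise} if $t=\ell$, and \emph{flat} otherwise. Put
\[
\mu_i=\max\{x_i,\dots,x_{i+\ell-1}\}.
\]
Then $\mu_{i+1}$ is smaller than, larger than, or equal to $\mu_i$ according as $i$ is a fall, a rise, or flat.

An index $z$ is a \emph{peak} if $z-\ell$ is a rise and $z$ is a fall, that is, if $x_z$ exceeds the $\ell$ terms on each side of it. Distinct peaks are more than $\ell$ apart. An index $i$ is a \emph{valley} if $i$ is a fall and $i+1$ is a rise, that is, if $x_i$ and $x_{i+\ell+1}$ both exceed the $\ell$ terms between them. A peak or valley is \emph{visible} in a segment if all the terms in its definition belong to that segment.

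\begin{lemma}\label{lem:basic}
Along consecutive flat indices the offset drops by one at each step, so there are at most $\ell-1$ flat indices in a row. If $i$ is a rise and $j>i$ is a fall, then there is a peak in $[i+\ell,j]$.
\end{lemma}

\begin{proof}
If $i$ has offset $t\ge1$, then $i+1$ is a rise or has offset $t-1$. This gives the first assertion. For the second, let $j'$ be the first fall after $i$, and let $i'$ be the last rise before $j'$. From $i'$ to $j'$ the offsets are $\ell,\ell-1,\dots,0$. So $j'=i'+\ell$, and $j'$ is a peak.
\end{proof}

Put $m=\lfloor\log M\rfloor+1$ and $M^*=p+2m$, and note that $\log^{(i)}M^*=O(\log^{(i+1)}M)$ for every $i\ge0$. The \emph{compression} $D_\ell(x)$ is the sequence $(y_1,\dots,y_{N-\ell})$ over $[M^*]$ given by
\[
y_i=\begin{cases}
\text{the offset of }i&\text{if $i$ is flat},\\
\ell+\delta(\mu_i,\mu_{i+1})&\text{if $i$ is a rise},\\
\ell+m+\delta(\mu_i,\mu_{i+1})&\text{if $i$ is a fall}.
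\end{cases}
\]
The term $y_i$ depends only on $x_i,\dots,x_{i+\ell}$. Falls get larger values than rises, and rises get larger values than flat indices. For $\ell=1$ this is essentially the color reduction of Cole and Vishkin~\cite{CV}.

\begin{lemma}\label{lem:compress}
Let $x$ be $\ell$-separated, and let $y=D_\ell(x)$.
\begin{enumerate}[\rm(a)]
\item The sequence $y$ is $\ell$-separated.
\item If $x$ has no valley, then $y$ is $(\ell+1)$-separated.
\item If $x$ has no peak, then $y$ is $\ell'$-separated for every $\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $i<j$, that $y_i=y_j$, and that no term between them is larger. If $i$ and $j$ were flat, all of $[i,j]$ would be flat, and their offsets would differ by Lemma~\ref{lem:basic}. If they were rises, there would be no fall between them. Then $\mu$ would be nondecreasing on $[i,j+1]$, and Lemma~\ref{lem:delta} would give a rise between them with a larger value. So $i$ and $j$ are falls. By Lemma~\ref{lem:delta} again, $\mu$ is not nonincreasing on $[i,j+1]$, so there is a rise $t$ with $i<t<j$.

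By Lemma~\ref{lem:basic}, there is a peak in $[t+\ell,j]$. This proves (c). It also gives $j\ge t+\ell\ge i+\ell+1$, which proves (a). If $j=i+\ell+1$, then $t=i+1$ and $i$ is a valley, which proves (b).
\end{proof}

The next lemma already contains the conjecture of Choi, Lee, and Tran.

\begin{lemma}\label{lem:base}
The following hold.
\begin{enumerate}[\rm(a)]
\item For the $(p+1)$-rule that colors a window by the position of its maximum, every poor $p$-separated sequence over $[M]$ has length $O(M)$.
\item For every $h\ge2$, we have $L_{(h-1)p+1}(M)=O\bigl((\log^{(h-2)}M)^{1/\gamma_0}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be an integer with $1\le a\le(q-p+1)/2$, and put $s=\lceil M^{1/a}\rceil$. Embed $[M]$ in the lexicographically ordered set $[s]^a$, preserving the order. Let $f(u,v)\in[a]$ be the first coordinate in which $u$ and $v$ differ. As in~\cite[Lemma 6.1]{CLT}, consider a strictly monotone sequence whose consecutive pairs take at most $p$ values of $f$. Its projection to those coordinates is strictly monotone, so it has at most $s^{\min(a,p)}$ terms.

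Take $\ell=p$, and color the window $(x_i,\dots,x_{i+p})$ by
\[
\begin{cases}
\text{the offset of }i&\text{if $i$ is flat},\\
p-1+f(\mu_i,\mu_{i+1})&\text{if $i$ is a rise},\\
p-1+a+f(\mu_i,\mu_{i+1})&\text{if $i$ is a fall}.
\end{cases}
\]
This uses at most $q$ colors. At a peak $z$, the indices $z-p,\dots,z$ have offsets $p,\dots,0$, and so they produce $p+1$ colors. Hence a poor sequence has no peak. By Lemma~\ref{lem:basic}, all its falls precede all its rises, so $\mu$ is first nonincreasing and then nondecreasing. There are thus at most $s^{\min(a,p)}$ falls and at most as many rises. Since any $p$ consecutive indices include a fall or a rise, the sequence has length $O(M^{\min(1,p/a)})$.

For $a=1$, this is the rule in (a) with its colors renamed. For $a=\lfloor(q-p+1)/2\rfloor\ge(q-p)/2$, we obtain (b) with $h=2$. Finally, composing $D_p$ with an optimal $w$-rule on $[M^*]$ gives $L_{w+p}(M)\le L_w(M^*)+p$, by Lemma~\ref{lem:compress}(a). So (b) follows by induction on $h$.
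\end{proof}

We also need a coloring for the periodic parts of a sequence. It relies on Gale's lemma~\cite{Gale}: \emph{for $d\ge1$ and $j\ge0$, there are unit vectors $u_1,\dots,u_{d+2j+1}\in\mathbb R^d$, not necessarily distinct, such that every nonzero vector has positive inner product with at least $j+1$ of them.}

\begin{lemma}\label{lem:gale}
Let $d\ge1$, $j\ge0$ and $H\ge2$. There is a map $\phi$ from $[M]^H$ to the $(j+1)$-subsets of $[d+2j+1]$ with the following property. If $(a_i)$ is a $1$-separated sequence over $[M]$ and the sets $\phi(a_i,\dots,a_{i+H-1})$ have a common element, then the sequence has length $O\bigl((\log^{(H-2)}M)^{1/d}\bigr)$.
\end{lemma}

\begin{proof}
First let $H=2$, and take the vectors from Gale's lemma. By compactness, there is $\varepsilon>0$ such that every vector of norm at least $1$ has inner product at least $\varepsilon$ with $j+1$ of them. Identify $[M]$ with a subset of $[s]^d$, where $s=\lceil M^{1/d}\rceil$. For $a\ne b$, let $\phi(a,b)$ consist of $j+1$ indices $c$ with $\langle u_c,b-a\rangle\ge\varepsilon$. If $c$ is a common element, then $\langle u_c,a_i\rangle$ grows by at least $\varepsilon$ at each step, so there are $O(s)$ steps.

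For $H>2$, apply $D_1$ and then the map for $H-1$ and $M^*$. This works by Lemma~\ref{lem:compress}(a).
\end{proof}

For $j=0$ we view $\phi$ as a coloring with $d+1$ colors, and the hypothesis says that $\phi$ is constant along the sequence. This case is in essence the construction of~\cite{MS}.

\section{Stepping-up lemmas}\label{sec:step}

Throughout this section $p\ge2$, and the window length is $w=(h-1)p+r$ with $1\le r\le p$. The exponent $\gamma$ is as in \eqref{eq:par}.

\begin{lemma}\label{lem:main}
If $h\ge3$, then $L_w(M)=O\bigl((\log^{(h-2)}M)^{1/\gamma}+L_{w-p+1}(M^*)\bigr)$.
\end{lemma}

\begin{lemma}\label{lem:end}
If $h=2$ and $r=p$, then $L_{w}(M)=O(M^{1/\gamma})$.
\end{lemma}

\begin{lemma}\label{lem:few}
If $q=p+1$ and $w\ge4p+1$, then $L_w(M)=O\bigl((\log^{(h-2)}M)^{1/r}+L_{w-\lfloor p/2\rfloor}(M^*)\bigr)$.
\end{lemma}

In the first two proofs we take $\ell=p-1$. A valley $i$ then involves the terms $x_i,\dots,x_{i+p}$, and we record two facts about a $p$-separated sequence $x$.
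\begin{enumerate}[(V1)]
\item If $i$ is a valley, then $x_i\ne x_{i+p}$, because no larger term lies between them.
\item If $i<i'$ are valleys, then there is a peak in $[i+p,i']$, by Lemma~\ref{lem:basic}. In particular, $i'\ge i+p$.
\end{enumerate}

\subsection{Proof of the main stepping-up lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The set $[q]\setminus[r+1,p]$ has $\gamma+1$ subsets of size $r$. Apply Lemma~\ref{lem:gale} with $(d,j,H)=(\gamma,0,h)$, and use these subsets as the values of $\phi$. Let $\rho'$ be an optimal $(w-p+1)$-rule on $[M^*]$.

For a valley $i$ and $t\in[p+1]$, call $W_{i-p-r+t}$ the \emph{$t$-th window} of $i$. Since $w\ge2p+r$, the valley is visible in each of these windows. For $t\le r$, the $t$-th window covers all indices in $[i-p,i+(h-2)p]$. By (V2), a window is the $t$-th window of a valley for at most one $t\in[p]$. So the following defines a $w$-rule.
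\begin{enumerate}[(R1)]
\item Suppose that the window is the $t$-th window of a valley $i$, with $t\in[p]$. If $t\le r$ and $i-p$ is also a valley, use the $t$-th smallest element of
\[
G_i=\phi(x_{i-p},x_i,\dots,x_{i+(h-2)p}).
\]
In all other cases, use the color $t$.
\item Otherwise, if it is the $(p+1)$-st window of a valley, use the color $p+1$.
\item Otherwise, apply $D_{p-1}$ to the window and then $\rho'$.
\end{enumerate}

Let $x$ be poor and $p$-separated. A \emph{chain} is a maximal arithmetic progression of valleys with difference $p$. Suppose that some chain stays at distance more than $2w$ from both ends of $x$. Its first valley produces the colors $1,\dots,p$ by (R1). If $i$ is its last valley, then there is no valley in $[i+1,i+p]$, so the $(p+1)$-st window of $i$ gets the color $p+1$ by (R2). This is impossible. Hence every chain has a valley within distance $2w$ of an end, and there are $O(1)$ chains.

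Consider one chain, and discard its first $w$ and last $w$ valleys. For each remaining valley $i$, the first $p$ windows of $i$ show the $p$ distinct colors in $G_i\cup[r+1,p]$. As $x$ is poor, all these sets $G_i$ are equal. The terms of $x$ along the chain form a $1$-separated sequence by (V1). So Lemma~\ref{lem:gale} shows that the chain has $O((\log^{(h-2)}M)^{1/\gamma})$ valleys.

Removing the intervals spanned by the chains leaves $O(1)$ segments without valleys. All windows inside such a segment are colored by (R3). Its compression is therefore poor for $\rho'$, and it is $p$-separated by Lemma~\ref{lem:compress}(b). Thus each segment has length at most $L_{w-p+1}(M^*)+p-1$.
\end{proof}

\subsection{Proof of the endpoint lemma}

When $w=2p$, a valley is visible in only $p$ windows. We use the neighboring peaks to produce the extra color.

\begin{proof}[Proof of Lemma~\ref{lem:end}]
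Here $\gamma+1=\binom qp$. Apply Lemma~\ref{lem:gale} with $(d,j,H)=(\gamma,0,2)$, and use the $p$-subsets of $[q]$ as the values of $\phi$. For each $p$-set $S$, fix a color $c^*\notin S$ and an ordering $c_1,\dots,c_p$ of $S$ such that $c_1=p$ if $p\in S$, and $c_p=p+1$ if $p+1\in S$.

Write $y=D_{p-1}(x)$. The window $W_s$ determines $y_s,\dots,y_{s+p}$. A valley $i$ is visible in $W_s$ exactly when $s\le i\le s+p-1$, so at most one valley is visible. Color $W_s$ as follows.
\begin{enumerate}[(R1)]
\item If a valley $i$ is visible, put $S=\phi(x_i,x_{i+p})$ and $t=s-i+p\in[p]$, and use the color $c_t$. There are two exceptions, in which we use $c^*$ instead:
\begin{itemize}
\item $t=1$, $p\in S$, and $i$ is not a peak;
\item $t=p$, $p+1\in S$, and $i+p$ is not a peak.
\end{itemize}
\item If no valley is visible and $s+p-1$ is a peak, use the color $p$.
\item Otherwise, use the position in $[p+1]$ of the maximum of $(y_s,\dots,y_{s+p})$.
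\end{enumerate}
Each condition can be read from $W_s$, and the maximum in (R3) is unique by Lemma~\ref{lem:compress}(b).

\begin{claim}\label{clm:gap}
If $u<v$ are consecutive peaks of a $p$-separated sequence and $v>u+p$, then the windows $W_s$ with $u-p+1\le s\le v-p$ receive at least $p+1$ colors.
\end{claim}

\begin{proof}
These windows exist because $u$ and $v$ are peaks. The index $u$ is a fall, and there is no fall in $[u-p+1,u-1]$. Let $i$ be the last fall in $[u,v-1]$. By Lemma~\ref{lem:basic}, there is no rise in $[u,i]$. As $v-p+1$ is a rise, we have $i\le v-p$. Moreover, $i$ is the only index that can be a valley visible in one of our windows. We make two observations.
\begin{enumerate}[(a)]
\item If $i\ne u$, then $W_{u-p+1}$ has color $p$. Indeed, it is colored by (R2).
\item If $i\ne v-p$, then $W_{v-p}$ has color $p+1$. Indeed, it is colored by (R3), and $v$ is the only fall in $[v-p,v]$.
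\end{enumerate}

Suppose first that $i$ is not a valley. Then $i<v-p$, so the color $p+1$ appears by (b). Choose a fall $z\in[u,i]$ with $y_z$ as large as possible. For $t\in[p]$, let $s=z-t+1$. Since $[s,s+p]\subseteq[u-p+1,v-1]$, the maximum of $(y_s,\dots,y_{s+p})$ is $y_z$, in position $t$. So $W_s$ has color $t$ if (R3) applies. If (R2) applies, then $z-t+p\in[z,v-1]$ is a peak. This forces $z=u$ and $t=p$, and the color is again $t$. Thus all of $1,\dots,p+1$ appear.

Now suppose that $i$ is a valley, and let $S=\phi(x_i,x_{i+p})$. The $p$ windows in which $i$ is visible are all among our windows. Every color of $S$ appears, because a color replaced by $c^*$ in (R1) is supplied by (a) or (b). As $v>u+p$, we have $i\ne u$ or $i+p\ne v$. If $i\ne u$, then $i$ is not a peak. In this case either $p\notin S$ and $p$ appears by (a), or $p\in S$ and $c^*$ appears by (R1). If $i+p\ne v$, the same argument applies to the color $p+1$, using (b). So a color outside $S$ appears as well.
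\end{proof}

Let $x$ be poor and $p$-separated. By Claim~\ref{clm:gap}, its peaks form an arithmetic progression with difference $p$. If $u$ and $u+p$ are peaks, then $u$ is a valley, and the $p$ windows in which it is visible show exactly the colors in $\phi(x_u,x_{u+p})$. Hence $\phi$ is constant along the peaks. By (V1) and Lemma~\ref{lem:gale}, there are $O(M^{1/\gamma})$ peaks.

Removing the interval spanned by the peaks leaves at most two segments. Each contains at most one valley by (V2). Removing these valleys leaves at most four segments with neither peaks nor valleys, inside which all windows are colored by (R3). By Lemmas~\ref{lem:compress}(b) and~\ref{lem:base}(a), each of them has length $O(M^*)=O(\log M)$.
\end{proof}

\subsection{The case of one spare color}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Now take $\ell=\lfloor p/2\rfloor$, so that distinct peaks are more than $p/2$ apart. In a $p$-separated sequence, consecutive peaks $z<z'$ with $z'-z\le p$ satisfy $x_z\ne x_{z'}$. Otherwise the unique maximum on $[z,z']$ would exceed both, and its index would be a peak between them.

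For each integer $b$ with $p/2<b\le p$, put $j=p-b$ and
\[
(d,H)=\begin{cases}(r,h)&\text{if }r+j\le b,\\ (1,h+1)&\text{otherwise.}\end{cases}
\]
In both cases,
\begin{equation}\label{eq:fit}
d+j\le b\qquad\text{and}\qquad (H-1)b+d+j\le w.
\end{equation}
Indeed, in the first case $(h-1)b+r+j=w-(h-2)j$. In the second case $j<b$ and $b+1\le r+j$, so $hb+1+j\le w-(h-3)j$. Let $\phi_b$ be the map from Lemma~\ref{lem:gale} for these $d,j,H$. In both cases, the bound on the length in that lemma is $O((\log^{(h-2)}M)^{1/r})$.

Call a peak $z$ \emph{irregular} if there is no peak in $[z+1,z+p]$, or if the next two peaks $z'<z''$ satisfy $z''-z'<z'-z\le p$. This depends only on the terms with indices in $[z-\ell,z+2p+\ell]$. As $w\ge4p+1$, the window $W_s$ determines the irregular peaks in $[s+\ell,s+\ell+p]$. Let $\rho'$ be an optimal $(w-\ell)$-rule on $[M^*]$, and color $W_s$ as follows.
\begin{enumerate}[(R1)]
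\item If there is an irregular peak in $[s+\ell,s+\ell+p]$, let $z$ be the last one, and use the color $z-s-\ell+1$.
\item Otherwise, suppose that at least two peaks are visible, and that the first two are at distance $b\le p$. Let $i\in[s,s+b-1]$ be congruent to them modulo $b$, and put $t=i-s+1$. If $t>d+j$, use the color $t+j+1$. If $t\le d+j$, use the $t$-th smallest element of
\[
[d+2j+1]\setminus\phi_b(x_i,x_{i+b},\dots,x_{i+(H-1)b}).
\]
These terms lie in $W_s$ by \eqref{eq:fit}.
\item Otherwise, apply $D_\ell$ to the window and then $\rho'$.
\end{enumerate}

Let $x$ be poor and $p$-separated, and suppose that some irregular peak $z$ is at distance more than $p^2+2w$ from both ends. If $[z+1,z+p]$ contains an irregular peak $z'$, then $z'$ is the next peak after $z$, and the gap following $z'$ is smaller than the gap following $z$. After at most $p$ such moves, we reach an irregular peak $z^*$ with no irregular peak in $[z^*+1,z^*+p]$. By (R1), the window $W_{z^*-\ell-t}$ has color $t+1$ for $0\le t\le p$, a contradiction.

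So after deleting $O(1)$ terms from each end of $x$, no irregular peak remains. The gaps following the remaining peaks are at most $p$ and are nondecreasing. Hence what remains splits into at most $p+1$ segments. The first contains no peak. In each of the others, the peaks are exactly the indices in one residue class modulo some $b\in(p/2,p]$.

All windows inside the first segment are colored by (R3). By Lemma~\ref{lem:compress}(c), its length is at most $L_{w-\ell}(M^*)+\ell$.

All windows inside any other segment are colored by (R2), with the corresponding $b$. Let $i$ be a peak at distance more than $w$ from both ends of the segment. By \eqref{eq:fit}, the windows $W_{i-b+1},\dots,W_i$ show every color of $[p+1]$ outside $\phi_b(x_i,\dots,x_{i+(H-1)b})$. Since $x$ is poor, it misses some color of $[p+1]$, and this color belongs to all these sets. The values at the peaks form a $1$-separated sequence, so the segment has length $O((\log^{(h-2)}M)^{1/r})$ by Lemma~\ref{lem:gale}.
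\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

Put $w=k-1=(h-1)p+r$, and note that $h\ge2$ because $k\ge p+2$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
By \eqref{eq:mono} and Lemma~\ref{lem:base}(b), we have $L_w(M)=O((\log^{(h-2)}M)^{1/\gamma_0})$. Now apply Lemma~\ref{lem:transfer}.
\end{proof}

For $p=1$, parts (ii) and (iii) follow from Theorem~\ref{thm:MS}. So assume that $p\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $k\ge p^2-p+3$, then either $h\ge p+1$, or $h=p$ and $r\ge2$. In both cases $h+r\ge p+2$. By Lemma~\ref{lem:transfer}, it suffices to show that
\[
L_w(M)=O\bigl((\log^{(h-2)}M)^{1/\gamma}\bigr)\qquad\text{whenever }h+r\ge p+2.
\]
We use induction on $h$. If $h=2$, then $r=p$, and this is Lemma~\ref{lem:end}. For $h\ge3$, Lemma~\ref{lem:main} reduces the task to bounding $L_{w-p+1}(M^*)$.

If $r=p$, then $w-p+1=(h-1)p+1$, and Lemma~\ref{lem:base}(b) gives $L_{w-p+1}(M^*)=O(\log^{(h-1)}M)$. If $r<p$, then $w-p+1=(h-2)p+(r+1)$, and the induction hypothesis applies to the pair $(h-1,r+1)$. Since $\binom{q-p+r+1}{r+1}\ge\binom{q-p+r}{r}$, it gives
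\[
L_{w-p+1}(M^*)=O\bigl((\log^{(h-3)}M^*)^{1/\gamma}\bigr)=O\bigl((\log^{(h-2)}M)^{1/\gamma}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $p\le3$ we have $5p\ge p^2-p+3$, and part (ii) applies. So let $p\ge4$ and $\ell=\lfloor p/2\rfloor$. Then $w-\ell\ge5p-1-\ell\ge4p+1$. By Lemmas~\ref{lem:transfer} and~\ref{lem:few}, it suffices to show that $L_{w-\ell}(M^*)=O((\log^{(h-2)}M)^{1/r})$.

If $r>\ell$, then $w-\ell\ge(h-1)p+1$. So \eqref{eq:mono} and Lemma~\ref{lem:base}(b) give $L_{w-\ell}(M^*)=O(\log^{(h-1)}M)$. Otherwise $w-\ell=(h-2)p+r'$ with $r\le r'\le p$, and a second application of Lemma~\ref{lem:few} gives
\[
L_{w-\ell}(M^*)=O\bigl((\log^{(h-3)}M^*)^{1/r'}+L_{w-2\ell}(M^{**})\bigr).
\]
The first term is $O((\log^{(h-2)}M)^{1/r})$. As $w-2\ell\ge(h-2)p+1$, the second is $O(\log^{(h-3)}M^{**})=O(\log^{(h-1)}M)$, again by \eqref{eq:mono} and Lemma~\ref{lem:base}(b).
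\end{proof}

\section{Concluding remarks}

The tower height of $A_k(n;q,p)$ is now known for all $k$ and all $q>p$. For each $p$, there remain finitely many uniformities for which we have not determined the top exponent for every $q$. For $p=2$ these are $k\le4$.

When $h\ge2$ and $h+r\le p+1$, Proposition~\ref{prop:fail} shows that the exponent can be smaller than $\gamma$. Its proof uses a Tur\'an-type covering of the missing colors, so a general formula in this range may be complicated. We do not know whether the exponent equals $\gamma$ on the boundary $h+r=p+1$, nor whether $A_k(n;p+1,p)=T_h(\Theta(n^r))$ for every $k\ge p+2$.

The polynomial range $k\le p+1$ includes the problem of Loh, Gowers, and Long on $A_2(n;3,2)$, about which we prove nothing new. The argument of Section~\ref{sec:upper} does apply when $h=1$: by \eqref{eq:notle} the map $\Lambda$ is then injective, so $A_k(n;q,p)=O(n^{\gamma+1})$. In particular, $A_3(n;3,2)=O(n^3)$, which improves the bound $n^9$ of~\cite{MPZ}.

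\begin{thebibliography}{99}

\bibitem{CLT} J. Choi, H. Lee, and T. Tran, \emph{Tower heights for color-avoiding Ramsey numbers of monotone paths}, arXiv:2605.12318 (2026).

\bibitem{CV} R. Cole and U. Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal, and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{FPSS} J. Fox, J. Pach, B. Sudakov, and A. Suk, \emph{Erd\H{o}s--Szekeres-type theorems for monotone paths and convex bodies}, Proc. Lond. Math. Soc. (3) \textbf{105} (2012), 953--982.

\bibitem{FSW} J. Fox, B. Sudakov, and Y. Wigderson, \emph{Color-avoiding directed paths in tournaments}, arXiv:2512.10438 (2025).

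\bibitem{Gale} D. Gale, \emph{Neighboring vertices on a convex polyhedron}, in: Linear Inequalities and Related Systems, Ann. of Math. Stud. 38, Princeton University Press, 1956, 255--263.

\bibitem{GL} W. T. Gowers and J. Long, \emph{The length of an $s$-increasing sequence of $r$-tuples}, Combin. Probab. Comput. \textbf{30} (2021), 686--721.

\bibitem{Linial} N. Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{Loh} P.-S. Loh, \emph{Directed paths: from Ramsey to Ruzsa and Szemer\'edi}, arXiv:1505.07312 (2015).

\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Adv. Math. \textbf{262} (2014), 1107--1129.

\bibitem{MPZ} E. Mulrenin, C. Pohoata, and D. Zakharov, \emph{Color avoidance for monotone paths}, Discrete Anal. (2025), Paper No. 23.

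\end{thebibliography}

\end{document}
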